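\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\newcommand{\tors}{\mathrm{tors}}
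\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Hodge numbers of semistable surfaces]{On the Hodge numbers of the special fiber of a semistable family of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all logarithmic Hodge numbers of the special fiber of a semistable family of surfaces over $W(k)$, for $p\geq 5$, from the mod $p$ Galois representations and the Euler characteristic $\chi(\sO)$ of the generic fiber. This gives a necessary and sufficient condition for $E_1$-degeneration of the Hodge to de Rham spectral sequence. For arbitrary $p$ and arbitrary ramification, assuming that the first de Rham Betti number does not jump, we compute the length of the torsion in Hodge cohomology from a Breuil--Kisin module. For the elliptic modular surface of level $\Gamma_1(N)\cap\Gamma_0(p)$, we show that $E_1$-degeneration holds exactly when there is no nonzero cusp form mod $p$ of weight one and level $N$. We also disprove a factorization conjecture of Sheng--Shentu.
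\end{abstract}
\maketitle

\section{Introduction}
Fix a complete discrete valuation ring $R$ of mixed characteristic $(0,p)$, with uniformizer $\pi$, fraction field $K$ and perfect residue field $k$, and put $W=W(k)$. A \emph{semistable family} is a proper $R$-scheme $X$ which is \'etale locally \'etale over $R[x_1,\dots,x_n]/(x_1\cdots x_r-\pi)$. We take its fibers to be geometrically connected. Write $\omega_X^\bullet$ for the relative logarithmic de Rham complex, $\omega^\bullet$ for its restriction to the special fiber $X_0$, and $h^{i,j}=\dim H^j(X_0,\omega^i)$. We are concerned with the following question (compare \cite[\S7]{Il} and \cite[Problem 1.1]{SS}).

\begin{prob}\label{prob}
Using only the generic fiber $X_K$, compute the numbers $h^{i,j}$ and decide whether the spectral sequence
\begin{equation}\label{HdR}
E_1^{i,j}=H^j(X_0,\omega^i)\Longrightarrow H^{i+j}_{dR}:=\mathbb{H}^{i+j}(X_0,\omega^\bullet)
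\end{equation}
degenerates at $E_1$.
\end{prob}

In residue characteristic zero, the analogous spectral sequence degenerates and the Hodge numbers are constant, by Steenbrink \cite{St} and Kawamata--Namikawa \cite{KN}. The answer is also complete for $X$ smooth over $W$ of relative dimension $<p-1$. In that case \eqref{HdR} degenerates \cite{DI}, and Fontaine--Messing theory \cite{FM} recovers the $h^{i,j}$ from the Galois representations $H^n(X_{\bar K},\F_p)$. Over a ramified base, degeneration can fail for smooth families \cite{La}, \cite{Li}.

Both methods meet an obstacle when $X$ is only semistable over $W$. Sheng--Shentu \cite{SS} showed that the de Rham complex of $X_0$ need not decompose. Breuil \cite{Br} and Caruso \cite{Ca} compare $H^n(X_{\bar K},\F_p)$ with log crystalline cohomology, but this does not give the Hodge numbers of $X_0$. Moreover, the tame inertia weights of a semistable representation can differ from its Hodge--Tate weights \cite{CS}. In the positive direction, \cite{SS} proves that $E_1$-degeneration is unaffected by admissible blow-ups, and \v{C}esnavi\v{c}ius--Koshikawa \cite{CK} recover the log de Rham lattice from \'etale cohomology under a torsion-freeness hypothesis.

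We solve Problem \ref{prob} for surfaces over $W$ when $p\geq5$. The answer involves one invariant $a(V)$ of a mod $p$ Galois representation $V$. It is the rank of Frobenius on $M/uM$, where $M$ is the unique Kisin module of height $\leq 2$ attached to $V$ (Definition \ref{defn_a}).

\begin{thm*}[Theorem \ref{thm_main}]
Let $p\geq 5$ and let $X$ be a semistable family of surfaces over $W$. Put $b_n=\dim H^n(X_{\bar K},\F_p)$ and $a_n=a(H^n(X_{\bar K},\F_p))$, and set
$$\delta=\tfrac12\bigl(\chi(\sO_{X_K})-1+a_1-a_2\bigr).$$
Then $\delta$ is the rank of $d\colon H^0(X_0,\omega^1)\to H^0(X_0,\omega^2)$, and
$$h^{0,1}=a_1,\qquad h^{1,0}=b_1-a_1+\delta,\qquad h^{0,2}=a_2+2\delta,\qquad h^{1,1}=b_2-2a_2-2\delta.$$
The spectral sequence \eqref{HdR} degenerates at $E_1$ if and only if $1-a_1+a_2=\chi(\sO_{X_K})$.
\end{thm*}

The other Hodge numbers follow by Serre duality. There is no hypothesis on torsion. In particular, two semistable families of surfaces over $W$ with the same $\chi(\sO)$ and congruent Galois representations have special fibers with the same Hodge numbers.

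Under one numerical assumption we can allow any prime and any ramification. Let $E(u)\in W[u]$ be the Eisenstein polynomial of $\pi$, and put $q=h^1(X_K,\sO)$ and $p_g=h^2(X_K,\sO)$.

\begin{thm*}[Theorem \ref{thm_ramified}]
Let $X$ be a semistable family of surfaces over $R$ with $\dim H^1_{dR}=2q$. Let $\fM$ be the Breuil--Kisin module of $H^2(X_{\bar K},\Z_p)$, and let $Q$ be the torsion submodule of the cokernel of $\varphi^*\fM\to\fM/E\fM$. Then
$$\length H^1(X,\omega^1_X)_{\tors}=\length H^2(X,\omega^1_X)_{\tors}=\tfrac12\length Q,$$
all other Hodge cohomology groups of $X$ are free, and \eqref{HdR} degenerates at $E_1$ if and only if $Q=0$.
\end{thm*}

The defect $\delta$ is nonzero for some classical surfaces, where it has an arithmetic meaning.

\begin{thm*}[Theorem \ref{thm_modular}]
Let $p$ be any prime, let $k=\bar\F_p$, and let $N\geq5$ be prime to $p$. For the elliptic modular surface of level $\Gamma_1(N)\cap\Gamma_0(p)$ over $W$, the logarithmic $1$-forms on $X_0$ modulo the closed ones form the space $S_1(N,k)$ of Katz cusp forms of weight one on $\Gamma_1(N)$. The spectral sequence \eqref{HdR} degenerates at $E_1$ if and only if $S_1(N,k)=0$.
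\end{thm*}

Thus, for odd $p$, every odd irreducible two-dimensional mod $p$ representation of $\Gal(\bar\Q/\Q)$ that is unramified at $p$ causes a failure of $E_1$-degeneration (Remark \ref{rmk_modular}).

The first theorem makes \cite[Corollary 2.5]{SS}, on independence of the semistable model, unconditional for surfaces over $W$ with $p\geq 5$. That corollary was deduced from a conjectural factorization of birational maps between semistable models, which turns out to be false.

\begin{prop*}[Proposition \ref{prop_flop}]
Conjecture 2.4 of \cite{SS} fails for a product of two curves, in every characteristic.
\end{prop*}

Our theorems are confined to relative dimension two, where duality leaves only one unknown rank in \eqref{HdR}. We do not obtain a formula in higher dimension.

In \S2 we express that rank through the rank of Frobenius on $H^2_{dR}$. In \S3 we compute the latter from \'etale cohomology and prove the first two theorems. The examples occupy \S4. The Appendix states the results on logarithmic prismatic cohomology that are used in \S3.

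\section{The rank of Frobenius for a semistable surface}
Throughout \S2 and \S3, $X$ is a semistable family of relative dimension two over $R$, and we define
$$\delta=\rk\bigl(d\colon H^0(X_0,\omega^1)\to H^0(X_0,\omega^2)\bigr).$$
Cohomology groups written without a space are taken on $X_0$. The sheaf $\omega^2$ is dualizing, so cup product into $H^2(\omega^2)=k$ is a perfect pairing and $h^{i,j}=h^{2-i,2-j}$. The following condition will be verified in \S3:
\begin{equation}\label{star}
H^1_{dR}\longrightarrow H^1(\sO)\quad\text{is surjective.}\tag{$*$}
\end{equation}

\begin{lem}\label{lem_ss}
Assume \eqref{star}. Then $d_1^{1,0}$ and $d_1^{0,2}$ have rank $\delta$, and every other differential of \eqref{HdR} is zero. In particular
$$\dim H^1_{dR}=\dim H^3_{dR}=h^{0,1}+h^{1,0}-\delta,\qquad \dim H^2_{dR}=2h^{0,2}+h^{1,1}-2\delta.$$
\end{lem}
\begin{proof}
Semicontinuity for the perfect complex $R\Gamma(X,\omega_X^\bullet)$ gives $H^4_{dR}\neq0$. As $h^{2,2}=1$, this forces $d_1^{1,2}=0$. By the Leibniz rule, $d_1^{i,j}$ and $d_1^{1-i,2-j}$ are therefore transposes of each other up to sign. So $d_1^{0,2}$ has rank $\delta$.

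The differentials out of $E^{0,0}$ vanish. Those out of $E^{0,1}$ vanish by \eqref{star}, and hence $d_1^{1,1}=0$. Only $d_2^{0,2}$ remains. Its target $E_2^{2,1}=E_1^{2,1}$ is dual to $E_2^{0,1}=E_1^{0,1}$. For $x\in E_2^{0,2}$ and $y\in E_2^{0,1}$ we have $xy\in E_2^{0,3}=0$ and $d_2y=0$, so $(d_2x)y=0$. Thus $d_2x=0$.
\end{proof}

The log scheme $X_0$ is of Cartier type over the standard log point, so there are $p$-linear bijections $C^{-1}\colon\omega^i\to\sH^i(\omega^\bullet)$ \cite[Theorem 4.12]{Ka}. Through them, the conjugate spectral sequence gives an exact sequence of semilinear maps
\begin{equation}\label{conj}
0\to H^1(\sO)\to H^1_{dR}\to H^0(\omega^1)\xrightarrow{\ \beta\ }H^2(\sO)\xrightarrow{\ \iota\ }H^2_{dR}.
\end{equation}
Let $F$ be the endomorphism of $H^n_{dR}$ induced by the absolute Frobenius. On the level of complexes it is the composite
\begin{equation}\label{Ffactor}
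\omega^\bullet\to\sO\xrightarrow{C^{-1}}\sH^0(\omega^\bullet)\to\omega^\bullet .
\end{equation}
The aim of this section is the following formula.

\begin{prop}\label{prop_key}
Assume \eqref{star} and $R=W$. Then $\rk(F\mid H^2_{dR})=h^{0,2}-2\delta$.
\end{prop}

We need a description of $\beta$ when $R=W$. Let $\tilde\omega^\bullet$ be the log de Rham complex of $X_0$ over $k$ with its trivial log structure, and let $t$ be the generator of the log structure of the standard log point. There is an exact sequence of complexes
\begin{equation}\label{tilde}
0\to\omega^{\bullet}[-1]\xrightarrow{d\log t\,\wedge}\tilde\omega^\bullet\to\omega^\bullet\to0 .
\end{equation}
Let $T$ be the dual of $\omega^1$, and let $\rho\in H^1(T)$ be the extension class of \eqref{tilde} in degree one. The sheaves $T$ and $\omega^i$ lift to $X_1=X\otimes W_2$, where $W_2=W/p^2$. Denote by $B$ the resulting Bockstein operators on their cohomology.

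\begin{lem}\label{lem_beta}
If $R=W$, then $\beta(\eta)=\pm B(\rho)\ctr\eta$ for all $\eta\in H^0(\omega^1)$.
\end{lem}
\begin{proof}
All morphisms and derivations below are logarithmic. We write formulas on structure sheaves; the same formulas hold multiplicatively on the sheaves of monoids.

Let $P=W_2[t]/(t-p)^2$ with the log structure $1\mapsto t$, and put $s=t-p$. Then $X_1$ is log smooth over $P/s$. Cover $X_1$ by affine opens $U_i$. By \cite[Proposition 3.14, Corollary 4.5]{Ka}, they have flat log smooth liftings $V_i$ over $P$, and on overlaps there are $P$-isomorphisms $u_{ij}\colon\sO_{V_j}\to\sO_{V_i}$ reducing to the identity modulo $s$. Write
$$u_{ij}u_{jl}=u_{il}(1+s\,c_{ijl}),$$
where $c_{ijl}$ is a relative log vector field on $X_1$. The reductions $\bar c_{ijl}$ modulo $p$ form a cocycle, with class $\kappa\in H^2(T)$.

\textbf{Step 1:} $B(\rho)=\pm\kappa$. The log derivation $t\,d/dt\colon P\to P/s$ takes the value $p$ on $s$ and the value $1$ on $d\log t$. Since $V_i$ is affine and log smooth over $P$, it extends to a log derivation $D_i\colon\sO_{V_i}\to\sO_{U_i}$. The difference $r_{ij}=D_iu_{ij}-D_j$ vanishes on $P$ and on $d\log t$, so it is a relative log vector field on $X_1$. In particular $r_{ij}u_{jl}=r_{ij}$, and
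$$r_{ij}+r_{jl}-r_{il}=D_iu_{ij}u_{jl}-D_iu_{il}=D_i(s)\,c_{ijl}=p\,c_{ijl}.$$
Modulo $p$, the derivation $D_i$ kills the ideal $(s)$ and gives a local splitting of \eqref{tilde} in degree one. So the reduction of $(r_{ij})$ represents $\pm\rho$, and the displayed equation says that $B(\rho)=\pm\kappa$.

\textbf{Step 2:} $\beta(\eta)=\pm\kappa\ctr\eta$. Here we follow the computation of \cite[\S\S2--3]{DI}. Base change along $P\to W_2$, $t\mapsto0$, which sends $s$ to $-p$. This gives local liftings $V'_i$ of $X_0$ over $\mathbf{W}_2=(W_2,1\mapsto0)$ and isomorphisms $u'_{ij}$ with
$$u'_{ij}u'_{jl}=u'_{il}(1-p\,\bar c_{ijl}).$$
The Frobenius of the log point lifts to $\mathbf{W}_2$. By log smoothness, the absolute Frobenius has a compatible lift $F_i$ on each $V_i'$. Then $\zeta_i=p^{-1}F_i^*$ is a $p$-linear map from $\omega^1$ to closed $1$-forms which induces $C^{-1}$. Define $p$-linear maps $h_{ij}\colon\omega^1\to\sO$ by
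$$F_iu'_{ij}-u'_{ij}F_j=p\,h_{ij}\circ d.$$
Differentiating gives $\zeta_i-\zeta_j=d\circ h_{ij}$. Now expand $F_iu'_{ij}u'_{jl}-u'_{ij}u'_{jl}F_l$ in two ways. Since $\bar c_{ijl}$ kills $p$-th powers, we obtain
$$(h_{ij}+h_{jl}-h_{il})(\eta)=-(\bar c_{ijl}\ctr\eta)^p .$$
Up to sign, the left side represents the image of $C^{-1}\eta$ under $d_2\colon H^0(\sH^1)\to H^2(\sH^0)$. The right side represents $-C^{-1}(\kappa\ctr\eta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_key}]
By Lemma \ref{lem_ss}, the image $Z$ of $H^2_{dR}\to H^2(\sO)$ is the kernel of $d\colon H^2(\sO)\to H^2(\omega^1)$, and $\dim Z=h^{0,2}-\delta$. Comparing \eqref{conj} with the value of $\dim H^1_{dR}$ in that lemma shows that $\beta$ has rank $\delta$. By \eqref{Ffactor} the image of $F$ is $\iota(Z)$, and $\ker\iota=\im\beta$. So it suffices to prove that $\im\beta\subset Z$.

Let $\eta\in H^0(\omega^1)$. The Bockstein is a derivation for cup products, so Lemma \ref{lem_beta} gives
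$$\beta(\eta)=\pm B(\rho\ctr\eta)\pm\rho\ctr B\eta .$$
We show that $d$ kills both terms. It commutes with $B$, because it is defined on $X_1$, and it is zero on $H^1(\sO)$. As $\rho\ctr\eta\in H^1(\sO)$, the first term is killed. For the second, let $\partial\colon H^1(\omega^i)\to H^2(\omega^{i-1})$ be the connecting maps of \eqref{tilde}. They commute with $d$ up to sign, and $\rho\ctr B\eta=\pm\partial B\eta$. Hence
$$d(\rho\ctr B\eta)=\pm\partial(dB\eta).$$
This vanishes, since $d\colon H^1(\omega^1)\to H^1(\omega^2)$ is zero by Lemma \ref{lem_ss}.
\end{proof}

\section{A criterion for \texorpdfstring{$E_1$}{E1}-degeneration}
Choose a compatible system of $p$-power roots of $\pi$, taking $\pi=p$ when $R=W$. Let $G_\infty$ be the absolute Galois group of $K(\pi^{1/p^\infty})$. The theory of the field of norms identifies it with the absolute Galois group of $k(\!(u)\!)$. To a representation $V$ of $G_\infty$ over $\F_p$, Fontaine \cite{Fo} attaches the \'etale $\varphi$-module $D(V)=(V\otimes k(\!(u)\!)^{\mathrm{sep}})^{G_\infty}$. For a $k[[u]]$-lattice $M\subset D(V)$, we identify $\varphi^*M$ with the lattice spanned by $\varphi(M)$.

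\begin{defn}\label{defn_a}
A lattice $M\subset D(V)$ is a \emph{Kisin module of height $\leq2$} if $u^2M\subset\varphi^*M\subset M$. If $p\geq5$ and such a lattice exists, we let $a(V)$ be the rank of $\varphi$ on $M/uM$.
\end{defn}

For $p\geq5$ the lattice is unique. Indeed, let $M$ and $M'$ be two of them, and let $r$ be the least integer with $u^rM\subset M'$. Then $pr$ is the least integer with $u^{pr}\varphi^*M\subset\varphi^*M'$. On the other hand $u^{r+2}\varphi^*M\subset u^2M'\subset\varphi^*M'$. So $pr\leq r+2$, which gives $r\leq0$. Thus $M\subset M'$, and equality follows by symmetry. For example, $a(\F_p)=1$ and $a(\F_p(-1))=a(\F_p(-2))=0$.

\begin{thm}\label{thm_main}
Let $p\geq5$ and $R=W$. For $n=1,2$ the representation $H^n(X_{\bar K},\F_p)$ has a Kisin module of height $\leq2$. Let $b_n$ be its dimension and $a_n$ its invariant. Then
$$2\delta=\chi(\sO_{X_K})-1+a_1-a_2,$$
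$$h^{0,1}=a_1,\qquad h^{1,0}=b_1-a_1+\delta,\qquad h^{0,2}=a_2+2\delta,\qquad h^{1,1}=b_2-2a_2-2\delta .$$
The spectral sequence \eqref{HdR} degenerates at $E_2$. It degenerates at $E_1$ if and only if $\delta=0$.
\end{thm}

We use the log prismatic complex $\Delta$ over $\fS=W[[u]]$ and the perfect complex $\sfC=R\Gamma(X_0,\Delta)$, both recalled in the Appendix. Quotients of complexes are derived.

\begin{lem}\label{lem_star}
Let $z=u$, or let $R=W$ and $z=p$. In both cases $\fS/z$ is a discrete valuation ring with uniformizer $E$. If $H^2(\sfC/z)$ is torsion-free, then \eqref{star} holds and $\rk(F\mid H^1_{dR})=h^{0,1}$.
\end{lem}
\begin{proof}
Put $\sK=\Delta/z$. By Theorem \ref{thm_prism}(1), the kernel of
$$H^1(\sK/E)\to H^0(\sH^1(\sK/E))$$
is $H^1(\sO)$. Take $x$ in this kernel. Since $H^2(\sK)$ is torsion-free, $x$ lifts to $H^1(\sK)$. By Lemma \ref{lem_eta}(3), the lift comes from $H^1(L\eta_E\sK)=\varphi^*H^1(\sK)$. So $x$ lies in the image of $\varphi$, and $\varphi$ has rank at least $h^{0,1}$ on $H^1(\sK/E)=H^1(\sfC\otimes k)$. By Theorem \ref{thm_prism}(3) the same is true of $F$ on $H^1_{dR}$. But $F$ factors through $H^1_{dR}\to H^1(\sO)$ by \eqref{Ffactor}. Both assertions follow.
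\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $M^n=H^n(\sfC/p)$, a finitely generated $k[[u]]$-module. By Lemma \ref{lem_eta}(2), the kernel and cokernel of $\varphi^*M^n\to M^n$ are killed by $u^n$.

We first check that $M^n$ is free for $n\leq3$, by an argument familiar from the smooth case \cite{Mi}, \cite{LL}. Let $(u^r)$ be the annihilator of the torsion submodule of $M^n$. The torsion submodule of $\varphi^*M^n$ has annihilator $(u^{pr})$. It maps into the torsion submodule of $M^n$, so it is killed by $u^{r+n}$. Hence $(p-1)r\leq n\leq 3$, and $r=0$.

Let $n\leq2$. By Theorem \ref{thm_prism}(4), $M^n$ is a Kisin module of height $\leq2$ for $H^n(X_{\bar K},\F_p)$. Since $M^{n+1}$ is free, $M^n/uM^n=H^n(\sfC\otimes k)$. Theorem \ref{thm_prism}(3) now gives
$$\dim H^n_{dR}=b_n,\qquad \rk(F\mid H^n_{dR})=a_n .$$
Lemma \ref{lem_star} with $z=p$ shows that \eqref{star} holds and that $h^{0,1}=a_1$. Proposition \ref{prop_key} gives $h^{0,2}=a_2+2\delta$. Substituting these values in $\chi(\sO_{X_K})=1-h^{0,1}+h^{0,2}$ yields the formula for $\delta$. The remaining assertions follow from Lemma \ref{lem_ss}.
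\end{proof}

We turn to general $R$ and $p$. A \emph{Breuil--Kisin module} is a finite free $\fS$-module $\fM$ with a map $\varphi^*\fM\to\fM$ whose cokernel is killed by a power of $E$. It is determined by its associated $\Z_p$-representation of $G_\infty$ \cite[Proposition 2.1.12]{Ki}.

\begin{thm}\label{thm_ramified}
Let $R$ and $p$ be arbitrary, and assume that $\dim H^1_{dR}=2q$. Then $H^2(X_{\bar K},\Z_p)$ is free and has a Breuil--Kisin module $\fM$. Let $Q$ be the torsion submodule of the cokernel of $\bar\varphi\colon\varphi^*\fM/E\to\fM/E$.
\begin{enumerate}
\item The torsion submodules of $H^1(X,\omega^1_X)$ and $H^2(X,\omega^1_X)$ both have length $\frac12\length Q$. All other groups $H^j(X,\omega_X^i)$ are free.
\item The spectral sequence \eqref{HdR} degenerates at $E_1$ if and only if $Q=0$.
\item If $R=W$, then $\dim_k Q\otimes k=2\delta$.
\end{enumerate}
\end{thm}
\begin{proof}
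By Theorem \ref{thm_prism}(4), the rank of $H^n(\sfC)$ is the $n$-th Betti number of $X_{\bar K}$. So $H^1(\sfC/u)$ has rank at least $2q$, by semicontinuity. Since $\dim H^1(\sfC\otimes k)=2q$, the module $H^2(\sfC/u)$ is torsion-free, and Lemma \ref{lem_star} applies with $z=u$.

By Lemma \ref{lem_ss}, $\dim H^n_{dR}$ is then the $n$-th Betti number for $n\neq2$. The Euler characteristic gives the same for $n=2$. A minimal complex representing $\sfC$ thus has zero differentials, and all $H^n(\sfC)$ are free. In particular $\fM=H^2(\sfC)$ is the Breuil--Kisin module of $H^2(X_{\bar K},\Z_p)$. By Theorem \ref{thm_prism}(2), the groups $H^n_{dR}(X)=\mathbb{H}^n(X,\omega^\bullet_X)$ are free, and Frobenius modulo $E$ is the composite
\begin{equation}\label{phibar}
H^n_{dR}(X)\to H^n(X,\sO)\to H^n(\sfC)/E .
\end{equation}
For $n=1$ this composite has rank at most $q$ over $K$, hence also over $k$. Lemma \ref{lem_star} gives $h^{0,1}\leq q$. Therefore $h^{0,1}=q$ and $h^{0,2}=p_g$. So all $H^j(X,\sO)$ are free, and by duality so are all $H^j(X,\omega_X^2)$. The group $H^0(X,\omega^1_X)$ is free by flatness. By duality again, the torsion submodules of $H^1(X,\omega^1_X)$ and $H^2(X,\omega^1_X)$ have a common length $\ell$.

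We now examine the two maps in \eqref{phibar} for $n=2$. Consider the Hodge spectral sequence of $X$ and the spectral sequence $E_2^{j,i}=H^j(X,\omega^i_X)\Rightarrow H^{i+j}(\sfC)/E$. Both degenerate after inverting $p$, by a count of ranks. So all their differentials have torsion image, and those with free target vanish.

In the second spectral sequence, it follows that $H^2(X,\sO)\to\fM/E$ is injective. Its cokernel is an extension of a submodule of $H^0(X,\omega_X^2)$ by $H^1(X,\omega^1_X)$. So the torsion of this cokernel has length $\ell$.

In the first, it follows that the image of $H^2_{dR}(X)\to H^2(X,\sO)$ is the kernel of $d$, and that there is an exact sequence
$$0\to H^1(X,\omega^2_X)\to H^3_{dR}(X)\to H^2(X,\omega^1_X)/dH^2(X,\sO)\to0 .$$
By Lemma \ref{lem_ss}, the left map stays injective modulo $\pi$. So the right term is free, which means that $dH^2(X,\sO)=H^2(X,\omega^1_X)_{\tors}$. Thus the cokernel of $H^2_{dR}(X)\to H^2(X,\sO)$ has length $\ell$. Adding the two contributions gives $\length Q=2\ell$, which proves (1).

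Lemma \ref{lem_ss} gives $h^{1,0}=q+\delta$. So $\delta=0$ if and only if $\ell=0$, which proves (2). Finally, $\bar\varphi$ has rank $p_g$ over $K$, so $\dim Q\otimes k=p_g-\rk(F\mid H^2_{dR})$. Hence (3) follows from Proposition \ref{prop_key}.
\end{proof}

\begin{cor}
Let $p\geq5$ and $R=W$.
\begin{enumerate}
\item The numbers $h^{i,j}$ and the ranks of all differentials of \eqref{HdR} are the same for all semistable models of $X_K$.
\item If $H^2(X_{\bar K},\Z_p)$ is torsion-free, then $2\delta=p_g-a_2$. If moreover $p_g\leq1$, then \eqref{HdR} degenerates at $E_1$ and $X_0$ has the same Hodge numbers as $X_K$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from Theorem \ref{thm_main} and Lemma \ref{lem_ss}. In (2) we have $\dim H^1_{dR}=b_1=2q$, so $h^{0,2}=p_g$ by Theorem \ref{thm_ramified}. Thus $2\delta=p_g-a_2$ by Theorem \ref{thm_main}. If $p_g\leq1$ this forces $\delta=0$, and Theorem \ref{thm_ramified} shows that all Hodge cohomology groups of $X$ are free.
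\end{proof}

\section{Examples}
\subsection{A technical lemma}
Let $k$ be algebraically closed of characteristic $p$. Let $g\colon Z\to Y$ be a relatively minimal elliptic surface over $k$ with a section and with semistable fibers, and put $\lambda=g_*\omega_{Z/Y}$. Let $\phi\colon Y'\to Y$ be a finite map of smooth curves with $d\phi=0$. Denote by $g'\colon Z'\to Y'$ the minimal regular model of the pullback, and by $D'$ the union of its singular fibers. The use of inseparable maps to produce non-closed forms goes back to Mumford \cite{Mu}.

\begin{lem}\label{lem_split}
The projection $\Omega^1_{Z'}(\log D')\to\omega_{Z'/Y'}=g'^*\phi^*\lambda$ has an $\sO_{Z'}$-linear section $\sigma$ such that $\sigma(\phi^*\eta)$ is closed for every local section $\eta$ of $\lambda$.
\end{lem}
\begin{proof}
The surface $Z'$ is the crepant resolution of $Z\times_YY'$, so there is a morphism $\psi\colon Z'\to Z$ with $\psi^*\omega_{Z/Y}=\omega_{Z'/Y'}$. Consider pullback by $\psi$ on forms with log poles along the singular fibers. Since $d\phi=0$, it kills the log forms coming from $Y$. Hence it factors through a map $\sigma\colon\psi^*\omega_{Z/Y}\to\Omega^1_{Z'}(\log D')$. This is a section of the projection generically, and therefore everywhere. Locally $\sigma(\phi^*\eta)$ is the pullback of a $1$-form on $Z$. It is closed because $\psi^*$ kills all $2$-forms.
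\end{proof}

\subsection{Construction}\mbox{}

\medskip\noindent\textbf{Example 1.}
Let $k=\bar\F_p$ and let $N\geq5$ be prime to $p$. Put $Y=X_1(N)_k$, with cuspidal divisor $\Sigma$ and Hodge bundle $\lambda$. Then $S_1(N,k)=H^0(Y,\lambda(-\Sigma))$. We use the following facts from \cite{DR} and \cite{KM}.
\begin{itemize}
\item The Kodaira--Spencer map of the universal curve over $Y$ is nonzero, and $\deg\lambda>0$. The Hasse invariant $A\in H^0(Y,\lambda^{p-1})$ has simple zeros at the supersingular points and no other zeros.
\item The compactified modular curve $C$ of level $\Gamma_1(N)\cap\Gamma_0(p)$ is semistable over $W$. Its special fiber $C_0$ consists of two copies $C_F$ and $C_V$ of $Y$ crossing at the supersingular points. The forgetful map $C\to X_1(N)$ is the identity on $C_F$ and the Frobenius $\phi$ on $C_V$.
\item The cusps of $C$ are disjoint sections in the smooth locus. Over a cusp with a suitable local parameter $\tau$, the Weierstrass model of the universal curve has local equation $xy=\tau^w$ at its node, where $w$ is the width.
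\end{itemize}
The minimal resolution of these singularities is obtained by blowing up sections, and is smooth over $W$ above the cusps. This gives the elliptic modular surface $f\colon X\to C$. The map $f$ is smooth away from the cusps, so $X$ is a projective semistable family over $W$. Its special fiber is $X_F\cup X_V$, where $X_V$ is the minimal regular model of the pullback of $X_F$ by $\phi$.

The proof below rests on the vanishing of the Kodaira--Spencer map along $C_V$. See \cite{Di} for a general study of this map at Iwahori level.

\begin{thm}\label{thm_modular}
There is an isomorphism
$$H^0(X_0,\omega^1)\cong H^0(C_0,\omega_{C_0})\oplus S_1(N,k),$$
under which the closed forms make up the first summand. Thus $\delta=\dim S_1(N,k)$. Moreover $\dim H^1_{dR}=2q$, and \eqref{HdR} degenerates at $E_1$ if and only if $S_1(N,k)=0$.
\end{thm}
\begin{proof}
\textbf{Step 1: construction of forms.} Let $h\in S_1(N,k)$. View $Ah$ as a section of $\lambda^p=\phi^*\lambda$ on $C_V$, and put $\alpha_h=\sigma(Ah)$ with $\sigma$ as in Lemma \ref{lem_split}. Since $Ah$ vanishes at the cusps, $\alpha_h$ is a regular $1$-form on $X_V$. Since $Ah$ vanishes at the supersingular points, $\alpha_h$ is a section of
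$$\omega^1|_{X_V}(-X_F\cap X_V)=\ker(\omega^1\to\omega^1|_{X_F}).$$
So it extends by zero to an element of $H^0(X_0,\omega^1)$.

\textbf{Step 2: these forms are not closed.} Suppose $h\neq 0$. Choose a nonzero rational section $\eta$ of $\lambda$ defined over $\F_p$, so that $\phi^*\eta=\eta^p$, and write $Ah=v\eta^p$. Then $d\alpha_h=dv\wedge\sigma(\eta^p)$. If this vanishes, then $v$ is a $p$-th power, so $Ah=h_1^p$ for a nonzero section $h_1$ of $\lambda$. This section vanishes at all cusps and all supersingular points. Hence $\deg\lambda\geq\deg\Sigma+(p-1)\deg\lambda$, which is absurd.

\textbf{Step 3: there are no other forms.} Let $\alpha\in H^0(X_0,\omega^1)$. Its image in $\omega_{X_0/C_0}$ is the pullback of a section $\nu$ of the Hodge bundle on $C_0$. The Kodaira--Spencer map is the obstruction to lifting a relative $1$-form to an absolute one, and it is nonzero on $C_F$. So $\nu|_{C_F}=0$, and $\nu|_{C_V}$ vanishes at the supersingular points.

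At a node $xy=\tau$ of a cuspidal fiber, the forms $dx$ and $dy$ map to sections of $\omega_{X_0/C_0}$ vanishing at the node. So $\nu$ also vanishes at the cusps. Therefore $\nu|_{C_V}=Ah$ for some $h\in S_1(N,k)$. The difference $\alpha-\alpha_h$ lies in the kernel of $\omega^1\to\omega_{X_0/C_0}$. This kernel is $f^*\omega_{C_0}$, because $d\tau$ has only isolated zeros. Thus $\alpha-\alpha_h$ comes from $H^0(C_0,\omega_{C_0})$, and such forms are closed.

\textbf{Step 4: the spectral sequence.} The sheaf $R^1f_*\sO_{X_0}$ has negative degree on both components of $C_0$. So $H^1(X_0,\sO)=H^1(C_0,\sO)$, and likewise $q$ is the genus of $C_K$. The Hodge spectral sequence of the log curve $C_0$ degenerates, since its second de Rham cohomology is nonzero. Pulling back, we get \eqref{star}. Lemma \ref{lem_ss} now shows that $\dim H^1_{dR}=2q$ and that degeneration is equivalent to $\delta=0$.
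\end{proof}

\begin{rmk}\label{rmk_modular}
(1) The weight one cusp form $\eta(z)\eta(23z)$ has level $23$, integral coefficients and leading coefficient $1$. So for $N=23$, degeneration fails at every prime $p\neq23$. Forms that do not lift to characteristic zero cause failure too. An example is Buzzard's form \cite{Bu}, with $N=82$ and $p=199$.

(2) Let $p$ be odd. An odd irreducible representation $\Gal(\bar\Q/\Q)\to\mathrm{GL}_2(\bar\F_p)$ that is unramified at $p$ and has conductor dividing $N$ arises from $S_1(N,k)$, by \cite{KW} together with \cite{Gr}, \cite{CV} and \cite{Ed}. Every such representation therefore obstructs degeneration.

(3) Combining Theorems \ref{thm_modular} and \ref{thm_ramified} gives $2\dim S_1(N,k)=\dim Q\otimes k$ for every $p$. So the number of weight one cusp forms mod $p$ can be read off from the inertia action at $p$ on the second cohomology of the modular surface.
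\end{rmk}

\medskip\noindent\textbf{Example 2.}
In this example $R$ is any complete discrete valuation ring with algebraically closed residue field, of equal or mixed characteristic. A blow-up of a semistable family is \emph{admissible} if its center is a regular subscheme of the special fiber having normal crossings with it. Conjecture 2.4 of \cite{SS} asserts that any two semistable models of the same variety are joined by a chain of admissible blow-ups and their inverses in which all models are semistable.

Let $C$ be a semistable family of curves whose special fiber consists of two smooth curves $C_1$, $C_2$ of positive genus meeting at one point. Such families exist by \cite{DM}. The product $C\times_RC$ is semistable except at one point, where it has equations $x_1y_1=x_2y_2=\pi$. Let $X^+$ be its blow-up along $C_1\times C_1$, and $X^-$ its blow-up along $C_1\times C_2$.

\begin{prop}\label{prop_flop}
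The schemes $X^+$ and $X^-$ are semistable models of $C_K\times C_K$. No chain as above joins them and induces the identity on the generic fiber.
\end{prop}
\begin{proof}
Say $C_1\times C_1=\{x_1=x_2=0\}$. One chart of $X^+$ is given by $x_2=zx_1$ and $y_1=zy_2$, so that $\pi=x_1zy_2$. The other chart is symmetric. Hence $X^+$ is semistable. On it, the strict transforms of $C_1\times C_1$ and $C_2\times C_2$ meet, while those of $C_1\times C_2$ and $C_2\times C_1$ do not. On $X^-$ the opposite holds.

The exceptional divisors of an admissible blow-up are ruled, and $C_i\times C_i$ is not birationally ruled. So every model in a chain starting at $X^+$ has components $S_1$ and $S_2$ corresponding to $C_1\times C_1$ and $C_2\times C_2$. Let $V'\to V$ be a step of the chain. If $S_1$ and $S_2$ meet on $V'$, then they meet on $V$. Conversely, if they meet on $V$, their intersection contains an integral curve $\Gamma$. This curve is not a component of the center, since its exceptional divisor would have multiplicity two in the special fiber of $V'$. So $V'\to V$ is an isomorphism at the generic point of $\Gamma$, and $S_1$ and $S_2$ meet on $V'$. Hence they meet on every model of the chain, and the chain cannot reach $X^-$.
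\end{proof}

This does not contradict the weak factorization theorem \cite{AKMW}, whose intermediate models may have non-reduced special fibers.

\appendix
\section{Preliminaries on logarithmic prismatic cohomology}
Let $\fS=W[[u]]$, with the Frobenius $\varphi$ extending that of $W$ by $\varphi(u)=u^p$. We have $\fS/E=R$. Let $\mathbf{C}$ be the completion of $\bar K$. The chosen roots of $\pi$ define a map $\fS\to W(\mathbf{C}^\flat)$, $u\mapsto[\pi^\flat]$.

Let $X$ be a semistable family over $R$. Denote by $\Delta$ the log prismatic complex of its $p$-adic completion relative to $(\fS,(E),1\mapsto u)$. It is a derived $(p,u)$-complete complex of \'etale sheaves of $\fS$-modules on $X_0$, with a semilinear endomorphism $\varphi$. Put $\sfC=R\Gamma(X_0,\Delta)$. We write $L\eta_E$ for the d\'ecalage functor of \cite[\S8]{BO} and \cite[\S6]{BMS}.

\begin{thm}[Koshikawa \cite{Ko}, Koshikawa--Yao \cite{KY}; see also \cite{CK}]\label{thm_prism}\mbox{}
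\begin{enumerate}
\item There are isomorphisms $\sH^i(\Delta/E)\cong\omega^i_X$ on the $p$-adic completion of $X$, under which the Bockstein for $E$ is the de Rham differential. In particular $\sfC$ is perfect.
\item The linearized Frobenius factors as $\varphi^*\Delta\xrightarrow{\sim}L\eta_E\Delta\to\Delta$. Consequently $\varphi^*\Delta/E\cong\omega_X^\bullet$, and Frobenius modulo $E$ is the composite $\omega^\bullet_X\to\sO_X=\sH^0(\Delta/E)\to\Delta/E$.
\item The complex $\varphi^*(\sfC/u)$ is isomorphic to the log crystalline cohomology of $X_0$ over $(W,1\mapsto0)$, compatibly with Frobenius. Consequently $\varphi^*H^n(\sfC\otimes k)\cong H^n_{dR}$, with $\varphi$ corresponding to $F$.
\item There is an isomorphism $\sfC\otimes_{\fS}W(\mathbf{C}^\flat)\cong R\Gamma(X_{\bar K},\Z_p)\otimes_{\Z_p}W(\mathbf{C}^\flat)$ compatible with $\varphi$ and $G_\infty$. Consequently $H^n(\sfC/p)[1/u]\cong D(H^n(X_{\bar K},\F_p))$.
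\end{enumerate}
\end{thm}

\begin{lem}\label{lem_eta}
Let $z\in\{p,u\}$ and $\sK=\Delta/z$.
\begin{enumerate}
\item Frobenius induces an isomorphism $\varphi^*\sK\cong L\eta_E\sK$.
\item The kernel and cokernel of $H^n(L\eta_E\sK)\to H^n(\sK)$ are killed by $E^n$.
\item A class in $H^1(\sK)$ that maps to zero in $H^0(\sH^1(\sK/E))$ comes from $H^1(L\eta_E\sK)$.
\end{enumerate}
\end{lem}
\begin{proof}
The natural map $(L\eta_E\Delta)/z\to L\eta_E\sK$ is an isomorphism after inverting $E$. By \cite[Proposition 6.12]{BMS}, its reduction modulo $E$ is the map of Bockstein complexes $\omega_X^\bullet/z\to\sH^\bullet(\sK/E)$. This is an isomorphism because the sheaves $\omega^i_X$ are flat over $R$. This proves (1).

The complex $\sK$ is $E$-complete and $\sK/E$ lies in $D^{\geq0}$. So $\sK$ lies in $D^{\geq0}$ and $\sH^0(\sK)$ is $E$-torsion-free. We may therefore represent $\sK$ by an $E$-torsion-free complex in nonnegative degrees. Then $L\eta_E\sK$ is its subcomplex with terms
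$$\{x\in E^i\sK^i: dx\in E^{i+1}\sK^{i+1}\}.$$
Multiplication by $E^n$ maps $\tau_{\leq n}\sK$ into $\tau_{\leq n}L\eta_E\sK$, which proves (2).

The inclusion $\tau_{\leq1}L\eta_E\sK\to\tau_{\leq1}\sK$ is bijective on $\sH^0$. On $\sH^1$ it is injective with image $E\sH^1(\sK)$. Hence the sequence
$$H^1(L\eta_E\sK)\to H^1(\sK)\to H^0\bigl(\sH^1(\sK)/E\sH^1(\sK)\bigr)$$
is exact. The sheaf on the right injects into $\sH^1(\sK/E)$, which proves (3).
\end{proof}

\end{document}
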